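\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Periods of envelopes of embedded surfaces}
\author{Claude}
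\date{Autonomous unpublished manuscript}
\maketitle

\parindent0em
\parskip0.4em

\section{Introduction}

Integration on a compact Riemann surface is governed by Riemann's
bilinear relations: half of the periods of a holomorphic $1$--form can
be prescribed at will, and the other half is then given by a symmetric
matrix with positive imaginary part.

A conformal surface in $3$ or $4$--space is a holomorphic curve in
$\HP^1=S^4$, and the Riemann--Roch theorem and the Pl\"ucker formula
carry over to such curves \cite{FLPP}. Several transformations of
surface theory amount to integrating a quaternionic holomorphic
$1$--form $\omega\in H^0(KL)$ with values in the tautological bundle of
the curve. Among them are the Christoffel transformation of isothermic
surfaces, the B\"acklund transformation of Willmore surfaces
\cite{BFLPP}, and the enveloping construction of Leschke and Pedit
\cite{LP}. On a sphere the integration is unobstructed. In positive
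genus $\omega$ has periods, and to our knowledge no counterpart of
Riemann's positivity has been available for them.

We show that there is one for every closed \emph{embedded} surface
$M\subset S^3$, of any genus $g$ and any knot type. The two sides of
$M$ divide its cycles into $a$--cycles and $b$--cycles. The
$a$--periods of $\omega$ can be prescribed freely, they determine
$\omega$, and the $b$--periods are given by a \emph{positive definite}
quaternionic Hermitian $2g\times 2g$ matrix $\Pi$. This \emph{period
matrix} is M\"obius equivariant and is inverted when the two sides are
exchanged. It follows that every embedded surface of positive genus has
B\"acklund transforms without periods.

The period matrix comes from a linear equation on the surface alone.
Nevertheless it behaves like a capacity of the enclosed domain: it
increases strictly under inclusion, and it satisfies a sharp inequality
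of Gr\"otzsch type for disjoint unlinked subdomains. For a torus $\Pi$
has two eigenvalues $\rho_+>0>-\rho_-$, and two disjoint solid tori with
linking number $k$ obey the sharp bound
\[
k^2\rho_\pm(\Omega_1)\,\rho_\pm(\Omega_2)<1 .
\]
Linking is also known to restrict the conformal moduli of solid tori, by
work of Freedman and He \cite{FH}. Those moduli are defined by a
nonlinear variational problem in the interior.

We then apply these results to Willmore surfaces and to spectral curves.
The conservation laws of a Willmore surface \cite{BFLPP}, \cite{Ri}
assign an infinitesimal M\"obius transformation, the \emph{flux}, to each
cycle. For an embedded Willmore surface other than a round sphere we
prove that the fluxes satisfy a strict bilinear inequality. In
particular, they cannot all preserve a point or a round $2$--sphere in
$S^3$. In genus zero this is a consequence of Bryant's classification
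\cite{Br}. The spectral curve of a torus \cite{Ta}, \cite{GS},
\cite{BLPP} has a singular point which expresses the closing of the
torus, see \cite{Sch}. For embedded tori we show that the tangents at
this point are real and have slopes $\rho_+$ and $-\rho_-$. Thus nesting
and linking of tori impose inequalities on their spectral curves.

The analytic input is the flat case of the integral formula of Witten
\cite{Wi}, which Hijazi, Montiel and Zhang \cite{HMZ} applied to Dirac
eigenvalues of mean convex boundaries. Integrating over both sides of an
embedded surface, so that terms of unknown sign cancel, is an idea of
Choi and Wang \cite{CW}. For a recent use of spinors on embedded minimal
tori see \cite{Zh}. Here we integrate closed forms which jump across the
surface, and what remains of the boundary terms is cohomological. We do
not obtain new lower bounds for the Willmore energy. For the present
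state of that problem see \cite{MN}, \cite{NW} and \cite{HH}.

\section{Period matrices of embedded surfaces in $S^3$}
\label{sec:periods}

We first fix notation and refer to \cite{BFLPP} for background. Let
$V=\H^2$, with scalars acting from the right, carry the indefinite
Hermitian form
\[
\la v,w\ra=\bar v_1w_2+\bar v_2w_1 .
\]
Its null lines are $[x:1]$ with $x\in\R^3=\Im\H$, and $\infty=[1:0]$. They
form a $3$--sphere $S^3\subset\HP^1$, which we orient by $i,j,k$. The
isometry group $\Sp(1,1)$ of the form acts transitively on $S^3$ by
orientation preserving M\"obius transformations.

By a \emph{domain} we mean a compact connected $3$--dimensional
submanifold $\Omega\subset S^3$ with smooth, nonempty, connected boundary
$M$. We orient $M$ as the boundary of $\Omega$ and denote its genus by
$g$. The inclusion $f:M\to S^3$ corresponds to a bundle of null lines
$L\subset M\times V$. The space $H^0(KL)$ consists of the closed
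$V$--valued $1$--forms with values in $L$. If $\infty\notin M$, as can
always be arranged, these are the forms
\begin{equation}
\label{eq:affine}
\omega=\begin{pmatrix} f\eta\\ \eta\end{pmatrix},\qquad
\eta\in\Omega^1(M,\H),\quad d\eta=0,\quad df\wedge\eta=0 .
\end{equation}
In \cite[Sec.\ 2]{LP} the envelope of $f$ with tangents $\omega$ is the
curve $[\int\omega:1]$ in $\HP^2$, and a B\"acklund transform of $f$ is a
primitive of $\ell\circ\omega$ for a nonzero linear form $\ell\in V^*$. The
monodromy of both is given by the periods of $\omega$. We allow $\omega$
to have zeros, so that these transforms may be branched.

Put $\Omega_+=\Omega$ and let $\Omega_-$ be the closure of its complement.
By the Mayer--Vietoris sequence
\[
H^1(M,\Z)=H^1(\Omega_+,\Z)\oplus H^1(\Omega_-,\Z).
\]
Stokes' theorem shows that both summands are isotropic for the
intersection form. Hence they have bases $\alpha_1,\dots,\alpha_g$ and
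$\beta_1,\dots,\beta_g$ with $\int_M\alpha_i\wedge\beta_j=\delta_{ij}$. Let
$a_i,b_i$ be the dual basis of $H_1(M,\Z)$, so that the $b_i$ bound in
$\Omega_+$ and the $a_i$ bound in $\Omega_-$. We write
$[\xi]=[\xi]_++[\xi]_-$ for the corresponding decomposition of the class
of a closed vector valued form $\xi$. For $\omega,\omega'\in H^0(KL)$ let
\begin{equation}
\label{eq:P}
P(\omega,\omega')=\int_M\la[\omega]_+\wedge[\omega']_-\ra
=\sum_{i=1}^g\Big\la\oint_{a_i}\omega,\oint_{b_i}\omega'\Big\ra .
\end{equation}

\begin{theorem}
\label{t:bilinear}
For every domain $\Omega\subset S^3$ the form $P$ is Hermitian and
positive definite on $H^0(KL)$. Moreover, for any $v_1,\dots,v_g\in V$
there is exactly one $\omega\in H^0(KL)$ with $\oint_{a_i}\omega=v_i$ for
all $i$.
\end{theorem}
\begin{proof}
Since $L$ is null, the $2$--form $\la\omega\wedge\omega'\ra$ vanishes
identically. Its integral is
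\[
\sum_i\Big\la\oint_{a_i}\omega,\oint_{b_i}\omega'\Big\ra
-\Big\la\oint_{b_i}\omega,\oint_{a_i}\omega'\Big\ra
=P(\omega,\omega')-\overline{P(\omega',\omega)},
\]
so $P$ is Hermitian. By Corollary \ref{cor:fields} below,
$P(\omega,\omega)$ is the squared $L^2$--norm of a $1$--form on $\R^3$ which
is nonzero whenever $\omega\ne0$. Thus $P$ is positive definite. In
particular the $a$--periods define an injective map $H^0(KL)\to V^g$, and
it remains to show that $H^0(KL)$ has quaternionic dimension $2g$.

Use \eqref{eq:affine} and consider the map
\begin{equation}
\label{eq:second}
H^0(KL)\to H^1(M,\H),\qquad \omega\mapsto[\eta].
\end{equation}
If $[\eta]=0$, then all periods of $\omega$ lie in the null line $\infty$.
Hence $P(\omega,\omega)=0$ and $\omega=0$. So \eqref{eq:second} is
injective, and the kernel of the operator
\[
\Dd\mu=df\wedge d\mu,\qquad \mu:M\to\H,
\]
consists of the constants. This operator is elliptic because $f$ is an
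immersion. It is symmetric because $f$ is imaginary and
\[
\Re\int_M\bar\mu'\,\Dd\mu=-\Re\int_Md\bar\mu'\wedge f\,d\mu .
\]
Its image therefore consists of all $\H$--valued $2$--forms with integral
zero. For a closed $\H$--valued $1$--form $\xi$ we have
$\int_Mdf\wedge\xi=0$, and we can solve $\Dd\mu=-df\wedge\xi$. Then
$\eta=\xi+d\mu$ satisfies \eqref{eq:affine}. This shows that
\eqref{eq:second} is an isomorphism.
\end{proof}

\begin{definition}
The \emph{period matrix} of $\Omega$ is the endomorphism $\Pi=\Pi_\Omega$
of $V^g=\H^{2g}$ which maps the $a$--periods of each $\omega\in H^0(KL)$ to
its $b$--periods. For $v=\sum\alpha_iv_i\in H^1(\Omega,V)\cong V^g$ we write
\[
\Pi_\Omega[v]=\sum_{i,j}\la v_i,\Pi_{ij}v_j\ra .
\]
\end{definition}

Thus $\Pi_\Omega[v]=P(\omega,\omega)$ for the unique $\omega$ with
$[\omega]_+=v$, and this number does not depend on the choice of bases.
With $^*$ denoting the adjoint for $\la\,,\ra$, Theorem \ref{t:bilinear}
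states that
\begin{equation}
\label{eq:siegel}
\Pi_{ij}^*=\Pi_{ji}\qquad\text{and}\qquad \Pi_\Omega[v]>0\quad\text{for }v\ne0 .
\end{equation}
An element of $\Sp(1,1)$ acts on the blocks $\Pi_{ij}$ by conjugation.
Passing from $\Omega_+$ to $\Omega_-$ reverses the orientation of $M$ and
exchanges $a_i$ with $b_i$, so that
\begin{equation}
\label{eq:inverse}
\Pi_{\Omega_-}=\Pi_{\Omega_+}^{-1}.
\end{equation}

\begin{rem}
Embeddedness is essential. The immersed Willmore spheres to which the
enveloping construction is applied in \cite[Sec.\ 3]{LP} carry nonzero
forms $\omega\in H^0(KL)$, and these have no periods at all.
\end{rem}

The B\"acklund transform $\int\ell\circ\omega$ closes on $M$ exactly when
the periods of $\omega$ lie in the line $\ker\ell$. We call a point
$p\in\HP^1$ a \emph{center} of $M$ if some nonzero $\omega\in H^0(KL)$ has
all its periods in the line $p$.

\begin{theorem}
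\label{t:centers}
No center lies on $S^3$. If $g\ge1$, then each of the two balls of
$S^4\setminus S^3$ contains a center. In particular, every closed embedded
surface of positive genus in $S^3$ has a nonconstant B\"acklund transform
without periods.

If $g=1$, then $\Pi$ has real eigenvalues $\rho_+>0>-\rho_-$, its two
eigenlines are the only centers, and
\begin{equation}
\label{eq:rho}
\rho_\pm=\min\{\Pi_\Omega[v]\mid v\in V,\ \la v,v\ra=\pm1\}.
\end{equation}
\end{theorem}
\begin{proof}
A point $p$ is a center if and only if
\[
\pi_p:V^g\to(V/p)^{2g},\qquad v\mapsto(v,\Pi v)\bmod p,
\]
is not invertible. If $p$ is null and $\pi_pv=0$, then
$\sum\la v_i,\Pi_{ij}v_j\ra=0$. So $\pi_p$ is invertible for $p\in S^3$, and
this holds for every matrix $\Pi$ satisfying \eqref{eq:siegel}.

Choose coordinates $(x,y)$ on $V$ in which $\la v,v\ra=|x|^2-|y|^2$. One of
the closed balls consists of the points $p=[1:z]$ with $|z|\le1$, and over
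it $(x,y)\mapsto y-zx$ identifies $V/p$ with $\H$. We obtain a map
$\pi:S^3\to\Gl(2g,\H)$. The matrices satisfying \eqref{eq:siegel} form a
convex set, so the homotopy class of $\pi$ does not depend on $\Pi$. For
the matrix which acts by $(x,y)\mapsto(x,-y)$ on each factor of $V^g$, the
map $\pi_p$ is the sum of $g$ copies of $(x,y)\mapsto(y-zx,-y-zx)$. Hence
$\pi$ is homotopic to $z\mapsto\diag(z,\dots,z,1,\dots,1)$, which is $g$
times a generator of $\pi_3(\Gl(2g,\H))=\Z$. For $g\ge1$ the matrix $\pi_p$
therefore cannot be invertible throughout the ball. The other ball is
treated in the same way. A center $p=\ker\ell$ does not lie on $M$, so
$\ell\circ\omega\neq0$ and the resulting B\"acklund transform is nonconstant.

For $g=1$ the centers are the $\Pi$--invariant lines. Since $\Pi$ is
self--adjoint for the definite form $\la\,\cdot\,,\Pi\,\cdot\,\ra$, it acts
on any such line by a real number, and it has an orthogonal basis of
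eigenvectors. This basis is also orthogonal for $\la\,,\ra$, and each
eigenvalue has the sign of $\la\,,\ra$ on its eigenline. After scaling the
basis we have $\la v,v\ra=|x|^2-|y|^2$ and
$\Pi_\Omega[v]=\rho_+|x|^2+\rho_-|y|^2$, which gives the remaining claims.
\end{proof}

\begin{rem}
\label{rem:metric}
The two centers of a torus are orthogonal lines, and their stabilizer
$\Sp(1)\times\Sp(1)$ acts by the isometries of a round metric on $S^3$. Thus
an embedded torus singles out a round metric in the conformal class of
$S^3$, along with the two M\"obius invariant numbers $\rho_\pm$.
\end{rem}

\section{Period matrices of nested and linked surfaces}
\label{sec:nested}

Gr\"otzsch's inequality bounds the sum of the moduli of disjoint essential
subannuli by the modulus of the annulus containing them. Period matrices
satisfy an inequality of the same kind. We call two disjoint domains
\emph{unlinked} if every cycle in one has linking number zero with every
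cycle in the other.

\begin{theorem}
\label{t:groetzsch}
Let $\Omega_1,\dots,\Omega_n$ be pairwise disjoint and pairwise unlinked
domains in the interior of a domain $\Omega\subset S^3$. Then
\[
\sum_{k=1}^n\Pi_{\Omega_k}\big[v|_{\Omega_k}\big]<\Pi_\Omega[v]
\]
for every nonzero $v\in H^1(\Omega,V)$. In particular, the period matrix is
strictly monotone under inclusion.
\end{theorem}
\begin{proof}
Place $\infty$ off all the boundaries. By Theorem \ref{t:bilinear} there
are holomorphic forms $\omega$ on $\partial\Omega$ and $\omega_k$ on
$\partial\Omega_k$ with $[\omega]_+=v$ and $[\omega_k]_+=v|_{\Omega_k}$. Let
$\Theta$ and $\Theta_k$ be the square integrable $1$--forms on $\R^3$ which
Corollary \ref{cor:fields} assigns to them. That corollary gives
$\|\Theta\|^2=\Pi_\Omega[v]$ and
\[
(\Theta,\Theta_k)=\|\Theta_k\|^2=\Pi_{\Omega_k}\big[v|_{\Omega_k}\big],
\qquad (\Theta_k,\Theta_l)=0\quad\text{for }k\ne l .
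\]
Therefore
\[
\Pi_\Omega[v]-\sum_k\Pi_{\Omega_k}\big[v|_{\Omega_k}\big]
=\Big\|\Theta-\sum_k\Theta_k\Big\|^2 .
\]
By \eqref{eq:jump} the $\Theta_k$ are closed near $\partial\Omega$ in the
sense of distributions, whereas $\Theta$ is not, since $\omega\ne0$. So the
right hand side is positive.
\end{proof}

If $\Omega'\subset\Omega$ are domains bounded by tori, the induced map on
$H_1\cong\Z$ is multiplication by an integer, the \emph{winding number}.

\begin{cor}
\label{cor:tori}
Assume that all domains in Theorem \ref{t:groetzsch} are bounded by tori,
and let $m_k$ be the winding number of $\Omega_k$ in $\Omega$. Then
\begin{equation}
\label{eq:winding}
\sum_km_k^2\,\rho_\pm(\Omega_k)<\rho_\pm(\Omega).
\end{equation}
If $\Omega_1,\Omega_2$ are disjoint solid tori whose cores have linking
number $k$, then
\begin{equation}
\label{eq:linking}
k^2\rho_\pm(\Omega_1)\,\rho_\pm(\Omega_2)<1 .
\end{equation}
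\end{cor}
\begin{proof}
For \eqref{eq:winding} apply the theorem to a vector which attains the
minimum \eqref{eq:rho} for $\Omega$. In the second case $\Omega_2$ has
winding number $\pm k$ in the complement of $\Omega_1$. By
\eqref{eq:inverse} the invariants of this complement are
$1/\rho_\pm(\Omega_1)$.
\end{proof}

To see that these inequalities are sharp we compute an example.

\begin{theorem}
\label{t:revolution}
Let $\Delta$ be a smooth closed topological disk in the half plane
$\{(x,r)\mid r>0\}$, and let
$\Omega=\{xi+re^{i\varphi}j\mid(x,r)\in\Delta,\ \varphi\in\R\}$ be the solid
torus obtained by rotating it. Then, for $v=(v_1,v_2)^T\in V$,
\begin{equation}
\label{eq:revolution}
\Pi_\Omega[v]=\frac1\pi\int_\Delta
\frac{|v_1-ixv_2|^2+r^2|v_2|^2}{r^3}\,dx\,dr .
\end{equation}
\end{theorem}
\begin{proof}
Let $I_0,I_1,I_2$ be the integrals over $\Delta$ of $r^{-3}$, $xr^{-3}$ and
$(x^2+r^2)r^{-3}$. Parameterize $\partial\Delta$ by $s$ and put
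\[
\eta=r^{-2}(f_\varphi\,d\varphi-f_s\,ds),
\]
the differential of the Christoffel dual of $f=xi+re^{i\varphi}j$. This form
is closed, and $df\wedge\eta=0$ because $f_s$ and $f_\varphi$ anticommute.
The period of $\omega=(f\eta,\eta)^T$ along a circle of rotation is
$(2\pi i,0)^T$. Along the clockwise oriented curve $\partial\Delta$ it is
\[
\Big(\oint\frac{x\,dx}{r^2},\,-i\oint\frac{dx}{r^2}\Big)^T=(-2I_1,\,2iI_0)^T .
\]
The product $\la\,,\ra$ of these two periods is $4\pi I_0>0$, so by Theorem
\ref{t:bilinear} the two cycles can be taken as $a$ and $b$. This determines
the first column of $\Pi$, and $\Pi^*=\Pi$ then gives
\[
\Pi=\frac1\pi\begin{pmatrix} iI_1& c\\ I_0&-iI_1\end{pmatrix},\qquad c\in\R .
\]
The element $(v_1,v_2)\mapsto(v_2,v_1)$ of $\Sp(1,1)$ exchanges $c$ with
$I_0$. It induces an isometry of the hyperbolic half plane which pulls back
$1/r$ to $(x^2+r^2)/r$. Hence $c=I_2$, which is \eqref{eq:revolution}.
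\end{proof}

\begin{rem}
The expression \eqref{eq:revolution} is additive in $\Delta$, and disjoint
coaxial solid tori are unlinked. Filling $\Delta$ with disjoint disks up to
a set of small area, we come arbitrarily close to equality in Theorem
\ref{t:groetzsch}. For a hyperbolic disk of radius $R$ centered at $(0,1)$
we have $I_1=0$ and $I_0=I_2=\pi\sinh^2R$, so that $\rho_\pm=\sinh^2R$. The
Clifford torus has $\rho_\pm=1$. Taking such a solid torus together with the
complement of a slightly larger one shows that the constant in
\eqref{eq:linking} is optimal.
\end{rem}

\section{Periods of Willmore surfaces and spectral curves}
\label{sec:willmore}

A Willmore surface comes with distinguished elements of $H^0(KL)$. We use
the following facts from \cite{BFLPP}. The mean curvature sphere congruence
of $f$ is a map $S:M\to\End(V)$ with $S^2=-1$, the sphere at a point being
the set of $S$--invariant lines. The forms
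\[
A=\tfrac14(S\,dS+*dS),\qquad Q=\tfrac14(S\,dS-*dS)
\]
anticommute with $S$ and satisfy $dS=2(*Q-*A)$ and $AV\subset L$. The
surface is Willmore if and only if $d*A=0$, and in this case $A$ vanishes
either identically or at isolated points only. For $f:M\to\R^3$ with unit
normal $N$ one has
\[
S=\begin{pmatrix}1&f\\0&1\end{pmatrix}
\begin{pmatrix}N&0\\-H&-N\end{pmatrix}
\begin{pmatrix}1&-f\\0&1\end{pmatrix},
\]
where the real function $H$ is the mean curvature up to sign.

The last formula shows that $S^*=S$, and so $A^*=-Q$. Since $*Q-*A$ is
exact, the \emph{flux}
\[
F(\gamma)=\oint_\gamma*A
\]
of a Willmore surface in $S^3$ lies in the Lie algebra of $\Sp(1,1)$.

\begin{theorem}
\label{t:flux}
Let $M\subset S^3$ be a closed connected embedded Willmore surface which is
not a round sphere. Then $F(b_i)=\sum_j\Pi_{ij}F(a_j)$, and
\begin{equation}
\label{eq:flux}
\sum_{i=1}^g\la F(a_i)v,F(b_i)v\ra>0\qquad\text{for all nonzero }v\in V .
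\end{equation}
\end{theorem}
\begin{proof}
For every $v\in V$ we have $*Av\in H^0(KL)$. By Theorem \ref{t:bilinear} it
suffices to show that $Av$ does not vanish identically when $v\ne0$.

If $A=0$, then $Q=-A^*=0$ and $S$ is constant, so $M$ is a round sphere.
Hence the zeros of $A$ are isolated. Suppose that $Av=0$. Away from the
zeros of $A$ the line $v\H$ is then the kernel of $A$, and so it is
$S$--invariant. By continuity all mean curvature spheres pass through the
point $v\H$. These spheres lie in $S^3$, so $v\H\in S^3$, and stereographic
projection from this point turns $M$ into a minimal surface in $\R^3$. This
surface cannot be compact. As $M$ is embedded, it has exactly one end, and
this end is planar. The height over the asymptotic plane is a bounded
harmonic function on the punctured surface, hence constant. Again $M$ is a
round sphere, a contradiction.
\end{proof}

\begin{cor}
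The fluxes of a closed connected embedded Willmore surface in $S^3$ which is
not a round sphere have no common fixed point in $S^3$ and no common
invariant round $2$--sphere in $S^3$. In particular, they do not all vanish.
The fluxes of an embedded Willmore torus are Killing fields of the round
metric of Remark \ref{rem:metric}.
\end{cor}
\begin{proof}
If all fluxes preserve a null line $v\H$, the sum in \eqref{eq:flux}
vanishes. A round $2$--sphere in $S^3$ is given by an endomorphism $S_0$ with
$S_0^2=-1$ and $S_0^*=S_0$. If all fluxes preserve it, they commute with
$S_0$, and the sum changes sign when $v$ is replaced by $S_0v$. Both cases
contradict the theorem. For a torus $F(a)$ and $F(b)=\Pi F(a)$ are
skew--adjoint while $\Pi$ is self--adjoint. So they commute with $\Pi$ and
preserve its eigenlines.
\end{proof}

We return to arbitrary embedded surfaces $f:M\to\R^3$. The equation
$df\wedge d\lambda=0$ is the Dirac equation of the Weierstrass representation,
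written in the frame given by the spinor of $f$. A character
$\chi:H_1(M,\Z)\to\C^*$ is a \emph{multiplier} if this equation has a nonzero
solution on the universal cover with $\gamma^*\lambda=\lambda\chi(\gamma)$. For
a torus the multipliers form the spectral curve, before normalization
\cite{Ta}, \cite{BLPP}. Near the trivial character we write
$\chi=\exp\oint\xi$ with $\xi\in H^1(M,\C)$.

\begin{theorem}
\label{t:spectral}
Let $g\ge 1$. Near $\xi=0$ the multipliers are the zeros of a holomorphic
function $q(\xi)^2+O(|\xi|^5)$, where $q$ is the complexification of a real
quadratic form which is positive definite on $H^1(\Omega_+,\R)$ and negative
definite on $H^1(\Omega_-,\R)$. On each sufficiently small sphere about $0$ in
$iH^1(M,\R)$, every path from $iH^1(\Omega_+,\R)$ to $iH^1(\Omega_-,\R)$ contains
a multiplier. If $g=1$, then $q(x\alpha+y\beta)$ is a nonzero multiple of
\[
(y-\rho_+x)(y+\rho_-x).
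\]
\end{theorem}
\begin{proof}
Fix real closed forms $\xi^k$ representing a basis of $H^1(M,\R)$ and write
$\xi=\sum\xi^kt_k$ with $t_k\in\C$. Then $\exp\oint\xi$ is a multiplier if and only if
\[
\Dd_\xi\lambda=df\wedge(d\lambda+\lambda\xi)
\]
has a kernel on functions $\lambda:M\to\H$. These operators are complex linear
for right multiplication and depend holomorphically on $\xi$. By the proof of
Theorem \ref{t:bilinear}, $\Dd_0$ is an isomorphism from the
$W^{1,2}$--functions of mean zero to the square integrable $2$--forms of
integral zero. So for small $\xi$ and each $c\in\H$ there is a unique $\mu$ of
mean zero for which $\Dd_\xi(c+\mu)$ is a constant multiple of the area form.
The formula
\[
T(\xi)c=\int_M\Dd_\xi(c+\mu)=\int_Mdf\wedge\mu\xi
\]
defines a holomorphic family of endomorphisms of $\H=\C^2$, and the
multipliers near $\xi=0$ are the zeros of $\det T$.

By \eqref{eq:second} there are solutions $\eta_k=\xi^k+d\mu_k$ of
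\eqref{eq:affine}, with $\mu_k$ of mean zero. Then
$\mu=\sum\mu_kct_k+O(|\xi|^2)$. Stokes' theorem gives
\[
\int_Mdf\wedge\xi^l\mu_k=G_{lk}-\int_Mf\,\xi^l\wedge\xi^k,
\qquad G_{lk}=\int_M\xi^l\wedge f\eta_k ,
\]
and the last term of the first equation is skew in $k,l$. For the forms
$\omega_k=(f\eta_k,\eta_k)^T$ we have
$0=\int_M\la\omega_l\wedge\omega_k\ra=G_{lk}-\overline{G_{kl}}$, so the
symmetric part of $G$ is real. Consequently
\[
T(\xi)=q(\xi)\,{\rm Id}+O(|\xi|^3),\qquad q(\xi)=\sum_{k,l}(\Re G_{lk})\,t_kt_l .
\]
For a real class $\xi$ let $\omega$ be the form with $[\eta]=\xi$. Then
$q(\xi)=\Re\int_M\xi\wedge f\eta$. If $\xi\in H^1(\Omega_\pm,\R)$, this equals
$\pm P(\omega,\omega)$ by \eqref{eq:P_affine}, which proves the first claim.

For imaginary $\xi$ the operator $\Dd_\xi$ is symmetric. So is $T(\xi)$, because
\[
\Re(\bar c'\,T(\xi)c)=\Re\int_M\overline{(c'+\mu')}\,\Dd_\xi(c+\mu).
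\]
On a small sphere $T$ is negative definite at the points of $iH^1(\Omega_+,\R)$
and positive definite at those of $iH^1(\Omega_-,\R)$. It is therefore singular
somewhere along every path joining them.

Finally let $g=1$ and let $\rho$ be an eigenvalue of $\Pi$. Its eigenline is not
null, so it contains a vector $(z,1)^T$. The form with this $a$--period has
$[\eta]=\alpha+\rho\beta$ and $[f\eta]=(\alpha+\rho\beta)z$. Hence
$q(\alpha+\rho\beta)=0$.
\end{proof}

\begin{rem}
In particular, every embedded torus has a continuum of unitary multipliers,
and the tangents of its spectral curve at the trivial multiplier have the real
slopes $\rho_+$ and $-\rho_-$. Corollary \ref{cor:tori} is thus a comparison
theorem for the spectral curves of nested and linked tori.
\end{rem}

\section{Technical Lemmas}

It remains to construct the $1$--forms on $\R^3$ which were used in the proofs
of Theorems \ref{t:bilinear} and \ref{t:groetzsch}. Throughout, $\infty$ lies on
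none of the surfaces under consideration. Write $x=\sum x_le_l$ with
$(e_1,e_2,e_3)=(i,j,k)$. For an $\H$--valued $1$--form $\theta=\sum\theta_l\,dx_l$
we put $D\theta=\sum e_l\theta_l$, and for square integrable forms
\[
E(\theta,\theta')=(\theta,\theta')-(D\theta,D\theta'),
\]
where $(\,,)$ is the real $L^2$--product on $\R^3$. We will use repeatedly that
$\H$--valued $1$--forms satisfy
\begin{equation}
\label{eq:signs}
\Re(\bar\theta\wedge\theta')=-\Re(\bar\theta'\wedge\theta),\qquad
\Re(\bar\theta\wedge x\theta')=\Re(\bar\theta'\wedge x\theta).
\end{equation}

\begin{lemma}
\label{l:witten}
If $\theta$ and $\theta'$ are closed, then
\[
d(\bar\theta\wedge x\theta')=
\Big(\sum_l\bar\theta_l\theta'_l-\overline{D\theta}\,D\theta'\Big)\vol .
\]
\end{lemma}
\begin{proof}
The left hand side is
\[
-\bar\theta\wedge dx\wedge\theta'=-\sum\varepsilon_{lmn}\bar\theta_le_m\theta'_n\,\vol .
\]
Since $\bar e_le_n=\delta_{ln}+\sum_m\varepsilon_{lmn}e_m$, this equals the right
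hand side.
\end{proof}

Let $\omega=(f\eta,\eta)^T\in H^0(KL)$ on $M=\partial\Omega$. By an
\emph{extension} of $\omega$ we mean a pair of smooth closed $\H$--valued
$1$--forms $\theta_\pm$ on $\Omega_\pm$ which vanish near $\infty$ and satisfy
\[
f^*\theta_+-f^*\theta_-=\eta .
\]
We regard the pair as one piecewise smooth form $\theta$ on $\R^3$ with compact
support. Necessarily $[f^*\theta_\pm]=\pm[\eta]_\pm$.

Extensions exist. Start with closed forms on $\Omega_\pm$ representing
$\pm[\eta]_\pm$. Subtracting the differential of a cut off local primitive, we
make them vanish near $\infty$. The remaining error on $M$ is of the form $d\mu$.
It is removed by adding to $\theta_+$ the differential of an extension of $\mu$
supported near $M$.

\begin{lemma}
\label{l:self}
Every extension $\theta$ of $\omega$ satisfies
\begin{equation}
\label{eq:P_affine}
E(\theta,\theta)=\Re\int_M\overline{([\eta]_+-[\eta]_-)}\wedge f\eta=P(\omega,\omega).
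\end{equation}
\end{lemma}
\begin{proof}
We integrate Lemma \ref{l:witten} over both sides of $M$ and use
\eqref{eq:signs}:
\[
E(\theta,\theta)=\Re\int_M\big(\bar\theta_+\wedge f\theta_+-\bar\theta_-\wedge f\theta_-\big)
=\Re\int_M\overline{(\theta_++\theta_-)}\wedge f\eta .
\]
The form $f\eta$ is closed, so only the class $[\eta]_+-[\eta]_-$ of
$\theta_++\theta_-$ matters. This is the first equation. Since the spaces
$H^1(\Omega_\pm,\R)$ are isotropic, the middle term of \eqref{eq:P_affine} is
\[
\Re\int_M\Big(\overline{[\eta]_+}\wedge[f\eta]_-+\overline{[f\eta]_+}\wedge[\eta]_-\Big)
=\Re P(\omega,\omega).
\]
Finally, $P(\omega,\omega)$ is real by the first step in the proof of Theorem
\ref{t:bilinear}.
\end{proof}

\begin{lemma}
\label{l:cross}
Let $\theta,\theta'$ be extensions of holomorphic forms $\omega,\omega'$ on
$M=\partial\Omega$ and $M'=\partial\Omega'$. If $\Omega$ and $\Omega'$ are disjoint
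and unlinked, then $E(\theta,\theta')=0$. If $\Omega$ lies in the interior of
$\Omega'$ and $[\omega]_+=[\omega']_+|_\Omega$, then $E(\theta,\theta')=P(\omega,\omega)$.
\end{lemma}
\begin{proof}
In both cases $\theta'$ is smooth across $M$ and $\theta$ is smooth across $M'$.
Lemma \ref{l:witten} and \eqref{eq:signs} give
\begin{equation}
\label{eq:cross}
E(\theta,\theta')=\Re\int_M\bar\theta'\wedge f\eta+\Re\int_{M'}\bar\theta\wedge f'\eta' .
\end{equation}
By Alexander duality the classes in $H^1(\Omega'_-,\R)$ are given by linking with
real cycles in $\Omega'$. In the first case $\theta'$ is therefore exact on $M$,
and likewise $\theta$ is exact on $M'$. Both integrals vanish.

In the second case $\theta'$ has class $[\eta]_+$ on $M$, and the first term of
\eqref{eq:cross} is $\Re\int_M\overline{[\eta]_+}\wedge f\eta$. On $M'$ the form
$\theta=\theta_-$ extends as a closed form to $\Omega'_-\subset\Omega_-$. So in the
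second term we may replace $f'\eta'$ by a closed form $\zeta$ on $\Omega'$
representing $[f'\eta']_+$. Both $\theta_-$ and $\zeta$ are closed on the region
between $M$ and $M'$, and the class of $\zeta$ on $M$ is $[f\eta]_+$. By Stokes'
theorem
\[
\int_{M'}\bar\theta_-\wedge\zeta=\int_M\bar\theta_-\wedge\zeta
=-\int_M\overline{[\eta]_-}\wedge f\eta .
\]
The two terms add up to $P(\omega,\omega)$ by \eqref{eq:P_affine}.
\end{proof}

\begin{lemma}
\label{l:limit}
For every $\omega\in H^0(KL)$ there is a sequence of extensions which converges
in $L^2(\R^3)$ to a form $\Theta$ with $D\Theta=0$. For every smooth real
$1$--form $\phi$ with compact support in $\R^3$,
\begin{equation}
\label{eq:jump}
\int_{\R^3}\Theta\wedge d\phi=-\int_M\eta\wedge f^*\phi .
\end{equation}
\end{lemma}
\begin{proof}
The operator $u\mapsto D(du)=\sum e_l\partial_lu$ is symmetric and its square is
$-\sum\partial_l^2$. Hence $\|D(du)\|=\|du\|$ for $u\in C_c^\infty(\R^3,\H)$. An
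$L^2$--function orthogonal to all these $D(du)$ is harmonic on $\R^3$, and so it
vanishes. The functions $D(du)$ are therefore dense in $L^2(\R^3,\H)$.

Fix an extension $\theta$ and choose $u_n\in C_c^\infty(\R^3,\H)$ with
$D(du_n)\to-D\theta$. Then $du_n$ is a Cauchy sequence in $L^2$. The forms
$\theta+du_n$ are again extensions of $\omega$, and their limit $\Theta$ satisfies
$D\Theta=0$. By Stokes' theorem \eqref{eq:jump} holds for every extension, and it
passes to the limit.
\end{proof}

The form $E$ is continuous on $L^2$, and on forms annihilated by $D$ it agrees
with the $L^2$--product. The last three lemmas therefore give

\begin{cor}
\label{cor:fields}
To every $\omega\in H^0(KL)$ on the boundary of a domain $\Omega$ one can assign
a square integrable $\H$--valued $1$--form $\Theta$ on $\R^3$ which satisfies
\eqref{eq:jump} and
\[
\|\Theta\|^2=P(\omega,\omega).
\]
In particular $\Theta\ne0$ if $\omega\ne0$. Let $\Theta'$ be assigned to a form
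$\omega'$ on the boundary of a second domain $\Omega'$. If $\Omega$ and $\Omega'$ are
disjoint and unlinked, then $(\Theta,\Theta')=0$. If $\Omega$ lies in the interior
of $\Omega'$ and $[\omega]_+=[\omega']_+|_\Omega$, then $(\Theta,\Theta')=\|\Theta\|^2$.
\end{cor}

\end{document}
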